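# Algebraic points of entire trajectories.

Claude

*Autonomous unpublished manuscript*

# Theorems of Hermite–Lindemann type in dimension two

## Introduction

This article concerns the algebraic points of entire solutions of algebraic differential equations. We call $\alpha\in\overline{\mathbb Q}$ an *algebraic point* of a meromorphic function if all its Laurent coefficients at $\alpha$ are algebraic.

Three classical facts frame the subject. The first, due to Stäckel and Faber, is that there are transcendental entire functions in $\mathbb Q[[z]]$ for which every algebraic number is an algebraic point (see [Mh]). We call them *Stäckel functions*. Mahler asked whether such a function can satisfy an algebraic differential equation. Marques [Mq] has recently excluded the equations $P(f,f^{(n)})=0$. In §8.1 of that paper he raises the cases $P(z,f,f^{(n)})=0$ and $P(f,f',f'')=0$.

The second is that the Schneider–Lang theorem [L] does not answer such questions. It counts the points whose data lie in a *fixed* number field, and it applies only to functions of finite order.

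The third is that the Siegel–Shidlovskii theorem [Sh] places no restriction on the number field, but is confined to $E$-functions. The entire trajectories of a polynomial vector field in the plane need not be $E$-functions. They can be non-holonomic and of infinite order.

We show that the conclusion of Hermite and Lindemann nevertheless holds for all of them, up to finitely many points.

**THEOREM OF HERMITE–LINDEMANN TYPE.** *Let $V$ be a polynomial vector field on $\mathbb C^n$ with algebraic coefficients, and let $\gamma:\mathbb C\to\mathbb C^n$ be a non-polynomial entire solution of $\gamma'=V(\gamma)$. Suppose that $\gamma(\mathbb C)$ lies on an algebraic surface, which is automatic if $n=2$. Then there are only finitely many $\alpha\in\overline{\mathbb Q}$ such that $\gamma(\alpha)\in\overline{\mathbb Q}^{\,n}$.*

This follows from a statement which also covers implicit equations.

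**STRUCTURE THEOREM.** *Let $f_1,\dots,f_n$ be entire functions, not all polynomials. Suppose that the differential field $K$ which they generate over $\overline{\mathbb Q}$ has transcendence degree at most $2$, and that they have infinitely many common algebraic points. Then $K=\overline{\mathbb Q}(z,w)$, where*

$$w'=aw+b,\qquad a,b\in\overline{\mathbb Q}(z).$$

*Moreover the $f_i$ belong to $\overline{\mathbb Q}(z)[w]$, and $a$ has an irrational residue at some point of $\mathbb C$.*

For Mahler's question we obtain the following.

**COROLLARY.** *Let $f\in\mathbb Q[[z]]$ be a transcendental entire function satisfying $P(z,f,f')=0$ or $P(f,f',f'')=0$, where $P$ has algebraic coefficients. Let $S(z)$ be the separant, that is, the derivative of $P$ with respect to its last variable, evaluated along $f$. If $S$ has at most one zero in $\mathbb C$, then $f$ has only finitely many algebraic points.*

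*In particular, no Stäckel function satisfies an equation $f'=Q(z,f)$ or $f''=Q(f,f')$ with $Q\in\mathbb C[X,Y]$.*

Mahler's question is thus settled for polynomial systems in the plane. For implicit equations we fall short of a complete answer. The structure theorem leaves one explicit family, the linear equations of the first order with an irrational exponent, and we do not know how to exclude it.

Two examples show the scope of the first theorem. For a non-constant $p\in\overline{\mathbb Q}[z]$, the trajectory $(z,e^{p(z)})$ of the field $\partial_x+p'(x)y\,\partial_y$ is algebraic at every root of $p$. So there is no uniform bound on the number of algebraic points. The trajectory $(z,2^z)$ shows that the coefficients of $V$ must be algebraic.

The proofs have a geometric part and an arithmetic part. The geometric part rests on Guillot's theorem on single-valued solutions of vector fields on surfaces [G]. For $n=2$ one could use instead the results of Brunella [Br] and Bustinduy–Giraldo [BG]. This part reduces the problem to first-order linear equations on a curve (§§4, 5).

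In the arithmetic part (§3), we express the values of a single-valued solution of such an equation through an $E$-function, by a residue formula. We then study the monodromy of its Laplace transform. Dividing by $\lambda-1$ and passing to the Laplace transform is a method of Bézivin–Robba [BR], André [A2] and Beukers [Be]. The relation between exponential integrals and $E$-functions is studied in general by Fresán and Jossen [FJ].

### Plan

1. Algebraic points. Fields of transcendence degree one
2. Known results (recollections)
3. Exponential primitives on a curve
4. Equations of the first order
5. Surfaces. Proof of the theorems
6. Remarks and perspectives

## 1. Algebraic points. Fields of transcendence degree one

1.1. Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$, and put $k=\overline{\mathbb Q}(z)$. Let $K\subset\mathcal M$ be a differential field, finitely generated as a field over $\overline{\mathbb Q}$. We write $\mathrm{Al}(K)$ for the set of algebraic points common to all its elements. It suffices to test a set of differential generators.

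If $\alpha\in\mathrm{Al}(K)$, then $K(z)$ embeds in $\overline{\mathbb Q}((z-\alpha))$. It is therefore linearly disjoint from $\mathbb C$ over $\overline{\mathbb Q}$. This has three consequences:

- $K/\overline{\mathbb Q}$ and $\mathbb CK/\mathbb C$ have the same transcendence degree.
- If $z\in\mathbb CK$, then $z\in K$.
- The field $k$ is algebraically closed in $K(z)$, since an algebraic function in $\mathcal M$ is rational.

**LEMMA 1.2.** *Let $B\subset\mathcal M$ be a differential field, finitely generated and of transcendence degree $1$ over $\mathbb C$. Then $B$ contains $z$, or a function $e^{\mu z}$ with $\mu\ne0$, or a translate of a Weierstrass function.*

*Proof.* Write $B=\mathbb C(X)$ with $X$ a smooth projective curve. The inclusion in $\mathcal M$ defines a non-constant holomorphic map $\varphi:\mathbb C\to X$. For non-constant $x\in B$, the rational differential $\eta=dx/x'$ satisfies $\varphi^*\eta=dz$. Hence $\varphi$ omits the zeros and poles of $\eta$.

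By Picard's theorem, $X$ has genus $0$ or $1$. In genus $1$ the map $\varphi$ is surjective, so $\eta$ is an invariant form and $\varphi$ is a uniformization. In genus $0$ at most two points are omitted, so $\eta=c\,x^m dx$ in a suitable coordinate. If $m=-1$, then $x$ is a multiple of $e^{z/c}$. Otherwise $c\,x^{m+1}/(m+1)-z$ is constant. ∎

**LEMMA 1.3.** *Suppose that $\mathrm{Al}(K)$ has at least two elements, and that $\mathbb CK$ contains a differential subfield of transcendence degree $1$ over $\mathbb C$. Then $z\in K$.*

*Proof.* Suppose not. By 1.1 and 1.2, $\mathbb CK$ contains a non-constant $y$ satisfying either $y'=\mu y$ with $\mu\neq0$, or $y'^2=4y^3-g_2y-g_3$ with non-zero discriminant.

Write $y=A/B$ with $A,B\in\Lambda\otimes_{\overline{\mathbb Q}}K$. Here $\Lambda\subset\mathbb C$ is a finitely generated $\overline{\mathbb Q}$-algebra containing the constants of the equation, and the inverse of $\mu$ or of the discriminant. A sufficiently general homomorphism $\Lambda\to\overline{\mathbb Q}$ annihilates neither $B$ nor $A'B-AB'$. We may therefore assume that $y\in K$ and that the constants are algebraic.

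Let $\delta\neq0$ be the difference of two elements of $\mathrm{Al}(K)$. In the first case $e^{\mu\delta}$ is algebraic, contrary to the Hermite–Lindemann theorem. In the second case $\delta$ is an elliptic logarithm of an algebraic point of the curve, possibly the origin. This contradicts Schneider's theorem [L]. ∎

## 2. Known results (recollections)

2.1. An *$E$-function* is a series $F(\lambda)=\sum a_m\lambda^m/m!$ with algebraic coefficients, subject to two conditions. It satisfies a linear differential equation over $\overline{\mathbb Q}(\lambda)$. The conjugates of $a_m$, and the common denominator of $a_0,\dots,a_m$, grow at most geometrically.

Its Laplace transform is $F^+(u)=\sum a_mu^{-m-1}$, and $(\lambda F)^+=-\frac{d}{du}F^+$.

**THEOREM 2.2.** *Let $F$ be an $E$-function.*

i) *The series $F^+$ satisfies a Fuchsian equation: all its singularities on the Riemann sphere are regular.*

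ii) *If $F(1)=0$, then $F(\lambda)/(\lambda-1)$ is an $E$-function.*

Assertion i) combines theorems of Chudnovsky, André and Katz on $G$-functions; see [A1, §3]. Assertion ii) is [Be, Prop. 4.1], which rests on André's structure theorem for $E$-operators [A1, 4.3].

**THEOREM 2.3** (Wüstholz [W]). *Let $G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$, and let $W\subset\mathrm{Lie}\,G$ be a $\overline{\mathbb Q}$-subspace. Let $v\in W_{\mathbb C}$ satisfy $\exp v\in G(\overline{\mathbb Q})$. Then $v\in(\mathrm{Lie}\,H)_{\mathbb C}$ for some connected algebraic subgroup $H$ defined over $\overline{\mathbb Q}$ with $\mathrm{Lie}\,H\subset W$.*

**THEOREM 2.4** (Guillot [G]). *Let $D$ be a rational vector field on a complex projective surface. Suppose that it has a single-valued maximal solution with Zariski dense image. Then, up to a birational transformation, either $D$ is holomorphic, or $D$ preserves a fibration over a curve.*

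In the second case $D$ projects to a meromorphic vector field on the base. The function field of the base is then stable under $D$.

## 3. Exponential primitives on a curve

Throughout this section, $X$ is a smooth connected affine curve over $\overline{\mathbb Q}$, with smooth completion $\overline X$ and boundary $\partial X=\overline X\smallsetminus X$.

Let $g\in\mathcal O(X)$ be non-constant and let $\omega\in\Omega^1(X)$. Let $\Sigma\subset\mathbb C$ be the finite set consisting of the critical values of $g$ on $X$ and the finite values of $g$ on $\partial X$.

**THEOREM 3.1.** *Let $w$ be a transcendental holomorphic function on $X(\mathbb C)$ such that*

$$dw+w\,dg=\omega .$$

*If $w$ takes algebraic values at $P_0,P\in X(\overline{\mathbb Q})$, then $g(P)\in\Sigma\cup\{g(P_0)\}$. In particular, $w$ takes algebraic values at only finitely many points of $X(\overline{\mathbb Q})$.*

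The proof occupies 3.2 to 3.5. We assume that $u_1=g(P)$ lies outside $\Sigma\cup\{g(P_0)\}$, and derive a contradiction.

3.2. *A residue formula.* Choose a differential $\theta$ on $\overline X$, defined over $\overline{\mathbb Q}$, whose only poles are simple poles at $P$ and $P_0$, with residues $1$ and $-1$. At each $x\in\partial X$ fix a local parameter $\tau\in\overline{\mathbb Q}(X)$.

A holomorphic $1$-form $\xi$ on $X(\mathbb C)$ has a Laurent expansion $\sum_{j\in\mathbb Z}\xi_{x,j}\tau^{j-1}d\tau$ at $x$. Put

$$I_x\xi=\sum_{j\ne0}\frac{\xi_{x,j}}{j}\,\tau^j,\qquad \ell(\xi)=-\sum_{x\in\partial X}\mathrm{Res}_x(\theta\cdot I_x\xi).$$

If $v$ is holomorphic on $X(\mathbb C)$, then $I_x(dv)-v$ is constant near $x$. Since $\theta$ is holomorphic at $x$, the residue theorem gives

$$\ell(dv)=v(P)-v(P_0).\tag{3.2.1}$$

Fix a path from $P_0$ to $P$. The difference between $\ell$ and integration along this path vanishes on exact forms, so it is a linear combination of periods. Hence there is a $1$-chain $\sigma$ in $X(\mathbb C)$, with complex coefficients and boundary $P-P_0$, such that

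$$\ell(\xi)=\int_\sigma\xi\quad\text{for every holomorphic }\xi.\tag{3.2.2}$$

**LEMMA 3.3.** *The function $F(\lambda)=\ell(e^{\lambda g}\omega)$ is an $E$-function.*

*Proof.* By (3.2.2), $F=\sum a_m\lambda^m/m!$ with $a_m=\ell(g^m\omega)$. Write $\theta=\sum_{j\ge1}\theta_{x,j}\tau^{j-1}d\tau$ at $x$. Then

$$a_m=\sum_{x\in\partial X}\ \sum_{j\ge1}\frac1j\,(g^m\omega)_{x,-j}\,\theta_{x,j}.$$

Only the indices $j\le e(m+1)$ occur, where $e$ bounds the orders of the poles of $g$ and $\omega$.

The expansions of $g$, $\omega/d\tau$ and $\theta/d\tau$ are algebraic series over a number field. All their conjugates converge in a punctured disc. By Eisenstein's theorem, their coefficients become integral after $\tau$ is replaced by a fixed integer multiple and the series are multiplied by a fixed integer.

Consequently the conjugates of $a_m$ are at most $C^{m+1}$ for some constant $C$. Moreover, for some fixed integer $N$, the number $N^{m+1}\,\mathrm{lcm}(1,\dots,e(m+1))$ is a common denominator of $a_0,\dots,a_m$. This gives the growth conditions.

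It remains to find a differential equation. Consider

$$d+\lambda\,dg:\ \mathcal O(X)\otimes\overline{\mathbb Q}(\lambda)\longrightarrow\Omega^1(X)\otimes\overline{\mathbb Q}(\lambda).$$

For $x\in\partial X$ and $j$ large, there is a function whose only pole is at $x$, of order exactly $j$. Its image has a pole of order $j+m_x$ at $x$, with $m_x$ independent of $j$, and poles of bounded order elsewhere. Poles of high order can therefore be removed, and the cokernel has finite dimension.

Now $F^{(m)}(\lambda)=\ell(e^{\lambda g}g^m\omega)$. By (3.2.1), the map $\xi\mapsto\ell(e^{\lambda g}\xi)$ sends the image of $d+\lambda\,dg$ into the span of $e^{\lambda g(P)}$ and $e^{\lambda g(P_0)}$. The derivatives of $F$ thus span a space of finite dimension over $\overline{\mathbb Q}(\lambda)$. ∎

3.4. *Division and Laplace transform.* We have $e^g\omega=d(e^gw)$. By (3.2.1) and 3.3, the function

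$$\Phi(\lambda)=F(\lambda)-w(P)e^{\lambda g(P)}+w(P_0)e^{\lambda g(P_0)}$$

is an $E$-function which vanishes at $1$. By 2.2 ii), $\Phi=(\lambda-1)\Phi_1$ for an $E$-function $\Phi_1$. For $|u|$ large we obtain

$$-\Big(\frac d{du}+1\Big)\Phi_1^+(u)=\int_\sigma\frac{\omega}{u-g}-\frac{w(P)}{u-u_1}+\frac{w(P_0)}{u-g(P_0)}.\tag{3.4.1}$$

We continue this identity analytically to a neighbourhood of $u_1$. Choose $\sigma$ so that $g(\sigma)$ consists of smooth arcs in general position, meeting $u_1$ only at the end point coming from $P$. The integral in (3.4.1) is then a linear combination of Cauchy integrals along these arcs. Their densities are branches of $\omega/dg$, viewed as an algebraic function of $u=g$.

Follow a path from infinity towards $u_1$ which crosses the arcs transversally. Let it avoid $\Sigma$, $g(P_0)$, $u_1$ and the singularities of the equation of $\Phi_1^+$. Each crossing adds to the integral a constant multiple of a branch of $\omega/dg$. All these branches are holomorphic at $u_1$, because $u_1\notin\Sigma$.

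Let $\phi$ be the branch given by the germ of $\omega/dg$ at $P$. Near $u_1$, the right side of (3.4.1) continues to

$$-\phi(u)\log(u-u_1)+(\text{a function meromorphic at }u_1).$$

Let $2\pi i\,\psi$ be the variation of the continuation of $\Phi_1^+$ along a small positive loop around $u_1$. Then

$$\psi'+\psi=\phi.\tag{3.4.2}$$

By 2.2 i), $\psi$ satisfies a Fuchsian equation.

3.5. *End of the proof.* Work in a small disc of $X(\mathbb C)$ close to $P$. There (3.4.2) says that $\psi\circ g$ satisfies the same equation as $w$. Hence $\psi\circ g=w-\kappa e^{-g}$ for some $\kappa\in\mathbb C$.

The function $w_0=w-\kappa e^{-g}$ is holomorphic and single-valued on all of $X(\mathbb C)$. It satisfies the pull-back by $g$ of a Fuchsian equation, so it is meromorphic at every point of $\partial X$. Thus $w_0\in\mathcal O(X)\otimes\mathbb C$.

The operator $d+dg$ is injective on $\mathcal O(X)\otimes\mathbb C$ and is defined over $\overline{\mathbb Q}$. Since it sends $w_0$ to $\omega$, we have $w_0\in\mathcal O(X)$.

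Finally $\kappa\neq0$, because $w$ is transcendental. Both $\kappa e^{-g(P)}$ and $\kappa e^{-g(P_0)}$ are algebraic, hence so is $e^{g(P)-g(P_0)}$. The Hermite–Lindemann theorem gives $g(P)=g(P_0)$, a contradiction. ∎3.6. We also need the homogeneous equation with an arbitrary differential in place of $dg$. This case is a direct application of 2.3.

**PROPOSITION 3.6.1.** *Let $\eta\in\Omega^1(X)$, and let $y$ be a transcendental holomorphic function on $X(\mathbb C)$ with $dy=y\eta$. Then $y$ takes algebraic values at only finitely many points of $X(\overline{\mathbb Q})$.*

*Proof.* The function $y$ has no zero. Suppose that $y(P_0)$ is algebraic, and normalize $y(P_0)=1$. By the theory of generalized Jacobians [Se, ch. V], there are a connected commutative group $J$ over $\overline{\mathbb Q}$, a morphism $\iota:X\to J$ with $\iota(P_0)=0$, and an invariant form $\eta_J$ with $\iota^*\eta_J=\eta$.

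Let $t$ be the coordinate on $\mathbb G_m$, and let $W\subset\mathrm{Lie}(J\times\mathbb G_m)$ be the kernel of $\eta_J-dt/t$. Let $H$ be the largest connected algebraic subgroup defined over $\overline{\mathbb Q}$ whose Lie algebra lies in $W$, and let $H_J$ be its image in $J$.

The map $(\iota,y)$ is tangent to the translates of $W$, so each point $(\iota(P),y(P))$ lies in $\exp W_{\mathbb C}$. If $P$ and $y(P)$ are algebraic, this point lies in $H$ by 2.3. If that happens infinitely often, then $\iota(X)\subset H_J$.

The group $H\cap\mathbb G_m$ is finite, say of order $N$. So $t^N$ descends to a character $\chi$ of $H_J$, and $d\chi/\chi=N\eta_J$ on $H_J$. It follows that $y^N=\chi\circ\iota$, and $y$ is algebraic, a contradiction. ∎

## 4. Equations of the first order

In this section $K$ is a differential field containing $k=\overline{\mathbb Q}(z)$, of transcendence degree $1$ over $k$. We assume that it is generated, as a differential field over $k$, by entire functions $f_1,\dots,f_n$, and that $\mathrm{Al}(K)$ is infinite.

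By 1.1, $K$ is the function field of a smooth, projective, geometrically connected curve over $k$. Let $\mathfrak g$ be its genus. For $y\in K$, we write $(y)_\infty$ for the polar divisor on this curve, and $\deg y$ for the degree of that divisor.

The next two statements are of Malmquist type (compare Eremenko [E]). We prove them in the form needed here.

**LEMMA 4.1.** *Every entire function $f\in K$ satisfies a linear differential equation over $k$.*

*Proof.* We may assume that $f$ is transcendental. Let $\mathcal N$ be the $k$-span of $f,f',f'',\dots$, and let $y\in\mathcal N$. Then $y$ has finitely many poles in $\mathbb C$. The lemma on the logarithmic derivative [H] gives

$$m(r,y)\le(1+o(1))\,T(r,f)\tag{4.1.1}$$

as $r\to\infty$ outside a set of finite measure.

Suppose that $\deg y\ge2\deg f+\mathfrak g$. By Riemann–Roch, there is a non-zero $s\in L\big((y)_\infty-2(f)_\infty\big)$. Both $s$ and $sf^2$ belong to $L((y)_\infty)$.

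Any $t\in L((y)_\infty)$ is integral over $k[y]$, and $t/y$ is integral over $k[1/y]$. So $t$ satisfies an equation $t^e+\sum c_i(y)t^{e-i}=0$, with $c_i\in k[Y]$ of degree at most $i$. Hence $t$ has finitely many poles in $\mathbb C$, and $|t|\le|z|^C\max(1,|y|)$ for $|z|$ large.

Apply this to $s$ and $sf^2$. Then

$$2T(r,f)\le\frac1{2\pi}\int_0^{2\pi}\log\max(|s|,|sf^2|)(re^{i\vartheta})\,d\vartheta+O(\log r)\le m(r,y)+O(\log r).$$

This contradicts (4.1.1), so the degree is bounded on $\mathcal N$.

Choose an element of $\mathcal N$ whose polar divisor $\Delta$ has maximal degree. Since $k$ is infinite, a general combination of two elements has for polar divisor the supremum of theirs. Therefore $\mathcal N\subset L(\Delta)$, which has finite dimension. ∎

**PROPOSITION 4.2.** *We have $K=k(w)$, with $w'=aw+b$ for some $a,b\in k$, and $f_1,\dots,f_n\in k[w]$.*

*Proof.* By 4.1, the $f_i$ satisfy a common linear equation over $k$. Choose $\alpha\in\mathrm{Al}(K)$ which is an ordinary point of this equation. Its Picard–Vessiot ring $\mathcal P$ is realized inside $\overline{\mathbb Q}((z-\alpha))$, and contains the $f_i$ and their derivatives.

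Let $G$ be the differential Galois group, and let $H\subset G$ be the subgroup fixing $K$. Put $R=\mathcal P^H=\mathcal P\cap K$. This is a differential ring with fraction field $K$. Each of its elements satisfies a linear equation over $k$.

By the torsor theorem [PS, ch. 1], $R\otimes_k\bar k\simeq\mathcal O(G/H)\otimes\bar k$. The homogeneous space $G/H$ has dimension $1$. It is connected, because $K\otimes_k\bar k$ is a field, and it carries non-constant regular functions. So it is isomorphic to $\mathbb A^1$ or to $\mathbb G_m$.

*The case of $\mathbb G_m$.* For some finite extension $k'/k$ we have $R\otimes k'=k'[y,1/y]$. If $y'$ had a term of degree greater than $1$ in $y$, the derivatives of $y$ would have unbounded degrees. If it had a term of degree less than $1$, the derivatives of $1/y$ would have unbounded degrees in $1/y$. Both contradict the existence of linear equations, so $y'=ay$ with $a\in k'$.

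Let $X$ be a small enough affine curve with function field $k'$. Then $y$ is a transcendental holomorphic function on $X(\mathbb C)$, and it is algebraic at all points above $\mathrm{Al}(K)$. This contradicts 3.6.1.

*The case of $\mathbb A^1$.* The affine line has no non-trivial forms in characteristic zero, so $R=k[w]$. The same consideration of degrees shows that $w'$ has degree at most $1$ in $w$. ∎

**PROPOSITION 4.3.** *In 4.2, the function $a$ has an irrational residue at some point of $\mathbb C$.*

*Proof.* Suppose that all the residues are rational. Then

$$a=-g'-h'/h,\qquad g\in k,\quad h=\prod_i(z-z_i)^{c_i},\quad c_i\in\mathbb Q.$$

Let $X$ be the curve with function field $k(h)$, with the points above $\infty$ and above the poles of $a$ and $b$ removed. The function $hw$ is holomorphic and transcendental on $X(\mathbb C)$, and

$$d(hw)+hw\,dg=hb\,dz.$$

If $g$ were constant, $hw$ would be a single-valued primitive of an algebraic differential, hence algebraic. So $g$ is non-constant. But $hw$ is algebraic at all points of $X$ above $\mathrm{Al}(K)$, which contradicts 3.1. ∎

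## 5. Surfaces. Proof of the theorems

5.1. *Proof of the structure theorem.* The field $K$ has finite transcendence degree and finitely many differential generators, so it is finitely generated as a field. It suffices to show that $z\in K$. Indeed, some $f_i$ is transcendental, so $K$ then has transcendence degree $1$ over $k$, and 4.2 and 4.3 apply.

If $K$ has transcendence degree $1$, then $z\in K$ by 1.3. Suppose that it has transcendence degree $2$. Let $Y$ be a smooth projective model of $\mathbb CK$. The derivation is a rational vector field $D$ on $Y$.

The inclusion $\mathbb CK\subset\mathcal M$ defines a holomorphic map $\varphi:\mathbb C\to Y$ with Zariski dense image. Off the discrete set where it meets the poles of $D$, this map is a single-valued maximal solution of $D$. We apply 2.4. If $D$ preserves a fibration, then 1.3 gives $z\in K$.

Suppose that $D$ is holomorphic on a suitable model $Y$. Let $A$ be the Zariski closure of its flow in the algebraic group $\mathrm{Aut}^0(Y)$. This is a connected commutative group acting faithfully with a dense orbit. Hence $\mathbb CK=\mathbb C(A)$, and $D$ is an invariant vector field.

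If $A$ has a quotient of dimension $1$, we apply 1.3 again. Otherwise, by Chevalley's theorem, $A$ is a simple abelian surface. We show that this cannot happen.

In that case $A$ is the Albanese variety of $Y$. So $K=\overline{\mathbb Q}(A_0)$ for a model $A_0$ of $A$ over $\overline{\mathbb Q}$, and $D\in\mathrm{Lie}\,A_0$. For distinct $\alpha,\beta\in\mathrm{Al}(K)$, the point

$$\exp((\alpha-\beta)D)=\varphi(\alpha)-\varphi(\beta)$$

is algebraic. Theorem 2.3, applied to $W=\overline{\mathbb Q}D$, then produces an elliptic curve in $A_0$. This is a contradiction. ∎

5.2. An irrational exponent can occur only at a point where the differential system is singular. The following lemma makes this precise.

**LEMMA 5.2.1.** *Let $K=k(w)$ be as in the structure theorem. Suppose that $K=k(y_1,\dots,y_m)$, where $y=(y_1,\dots,y_m)$ satisfies a polynomial system $y'=V(z,y)$. If $y$ is holomorphic at $z_1\in\mathbb C$, then the residue of $a$ at $z_1$ is an integer.*

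*Proof.* Let $Z\subset\mathbb C\times\mathbb C^m$ be the Zariski closure of the graph of $y$. By 1.1 it is a surface with function field $\mathbb C(z,w)$. Its ideal is stable under the derivation $\partial_z+V$. Let $U\subset Z$ be a non-empty Zariski open set which $(z,w)$ maps isomorphically onto an open subset of $\mathbb C^2$.

Choose a disc $\Delta$ centred at $z_1$, on whose closure $y$ is holomorphic. The graph of $y$ over $\Delta$ is Zariski dense in $Z$, so there is $z_2\in\Delta$ with $(z_2,y(z_2))\in U$. Choose a nearby point $(z_2,p)\in U$ at which $w$ takes a different value.

If $p$ is close enough to $y(z_2)$, the solution $\tilde y$ with $\tilde y(z_2)=p$ is holomorphic on $\Delta$, and its graph lies in $Z$. Evaluate the rational function $w$ along this graph. We obtain a meromorphic function $\tilde w\ne w$ on $\Delta$, and $\tilde w'=a\tilde w+b$.

Thus $a$ is the logarithmic derivative of the meromorphic function $\tilde w-w$ on $\Delta$. ∎

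5.3. *Proof of the theorem of Hermite–Lindemann type.* Let $K$ be the field generated over $\overline{\mathbb Q}$ by the coordinates of $\gamma$. It is a differential field. If $\alpha$ and $\gamma(\alpha)$ are algebraic, the differential equation shows that $\alpha\in\mathrm{Al}(K)$.

Suppose that there are infinitely many such $\alpha$. By 1.1, $K$ has transcendence degree at most $2$. The structure theorem provides an irrational residue of $a$ at some point of $\mathbb C$. Since $\gamma$ is entire, this contradicts 5.2.1. ∎

5.4. *Proof of the corollary.* Suppose that $f$ has infinitely many algebraic points. The structure theorem applies to the differential field $K$ generated by $f$. Thus $K=k(w)$ and $f\in k[w]$.

The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the coefficients of $\overline{\mathbb Q}((z))$. This action fixes $f$ and preserves $K$ and $k$. For any element $\rho$ of the group, $\rho(w)$ generates $K$ over $k$, and $f$ is a non-constant polynomial in $\rho(w)$. So $\rho(w)$ and $w$ have the same pole on the curve defined by $K/k$. It follows that $\rho(w)=rw+s$ with $r,s\in k$, and hence that $\rho(a)=a+r'/r$.

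Let $c$ be the sum of the residues of $a$ in $\mathbb C$. Then $\rho(c)-c\in\mathbb Z$ for every $\rho$. As $c$ has finitely many conjugates, this forces $c\in\mathbb Q$. Therefore $a$ has irrational residues at two or more points.

Now differentiate the equation $P=0$. We find that $(f,f',1/S)$ in the first case, and $(f,f',f'',1/S)$ in the second, satisfies a polynomial system. By 5.2.1, $S$ vanishes at both points, contrary to the hypothesis.

For the last assertion, apply to the coefficients of $Q$ a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$ fixing $1$. Since $f\in\mathbb Q[[z]]$, we obtain an equation of the same shape with rational coefficients. Its separant is $1$. ∎

## 6. Remarks and perspectives

a) The simplest member of the family left open by the structure theorem is

$$w=\sum_{m\ge0}\frac{z^m}{(c+1)\cdots(c+m)},\qquad zw'=(z-c)w+c,$$

with $c$ algebraic and irrational. For such exponents the factor $h$ of 4.3 is transcendental, and the estimate of denominators in 3.3 fails. An analogue of 3.1 for these equations would settle Mahler's question for all equations $P(z,f,f')=0$ and $P(f,f',f'')=0$.

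b) The theorem of Hermite–Lindemann type does not say which coordinate is transcendental. For the trajectory $(e^z,\exp(e^z-1))$, the proof uses only the first.

c) The hypotheses "entire" and "on a surface" both serve to keep out the general equation $y''=q(z)y$ with $q\in\overline{\mathbb Q}[z]$. The curve $(z,y'/y)$ is a meromorphic trajectory in the plane, and $(z,y,y')$ is an entire trajectory in three-space. When $y$ has algebraic initial conditions, is the set of its algebraic points always finite? Our method does not decide this.
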